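\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Elementary proofs for the twelve-vertex flag $3$-sphere]
{Elementary proofs of uniqueness and of positive simplicial volume for the twelve-vertex flag three-sphere}
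\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai and Wan proved that $T_{12}$ is the only twelve-vertex flag
$3$-sphere all of whose edges lie in squares. They also found a criterion
for the Euler class of a Davis $4$-manifold to be bounded, and deduced
that $\|M(T_{12})\|>0$. We give short elementary proofs of these three
results. The classification is obtained without the Davis--Okun theorem.
The criterion is obtained by counting the zeros of two explicit sections,
without the boundedness theorem for primary characteristic classes. The
count works in every dimension $n$ and yields
$|\chi(M)|\le(n+1)^{n+1}\|M\|$ for the Davis manifolds satisfying the
criterion. In particular, $\|M(T_{12})\|\ge256/3125$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The simplicial volume $\|X\|$ of a closed oriented manifold measures how
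economically its fundamental class can be written as a real combination
of singular simplices~\cite{Gromov82}. Gromov asked whether an aspherical
manifold with $\chi(X)\ne0$ must have $\|X\|>0$~\cite[p.~232]{Gromov93}.
Affirmative answers have been given under geometric hypotheses, for
example for nonpositively curved Riemannian $4$-manifolds~\cite{KimWan}
and for smooth manifolds with an immersed straightening~\cite{BFR}.

Milizia~\cite{Milizia} tested the question on the aspherical
$4$-manifolds $M(K)$ that Davis's construction attaches to flag
$3$-spheres $K$. His study singles out a sphere $T_{12}$ with twelve
vertices, first found by Venturello~\cite{Venturello}. Each of its edges
lies in a \emph{square}, that is, an induced $4$-cycle. Milizia
conjectured that this property characterizes
it~\cite[Conjecture~6.31]{Milizia}, and Lai and Wan confirmed the
conjecture.

\begin{theorem}[{\cite[Theorem~1.2]{LaiWan}}]\label{thm:uniqueness}
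A flag $3$-sphere on twelve vertices has all its edges in squares if and
only if it is isomorphic to $T_{12}$.
\end{theorem}

The proof in~\cite{LaiWan} obtains a vertex of degree eight with the help
of the Davis--Okun inequality~\cite{DavisOkun}, which rests on a vanishing
theorem in $\ell^2$-homology. It then studies the planar arrangement of
three paths in the link of this vertex. We keep two of its ideas: a
vertex of the link is labeled by its neighbors outside the star, and the
graph of nonneighbors can have no leaf. Combined with Alexander duality,
the second idea shows that the nonneighbors of \emph{every} vertex contain
a triangle. This one fact replaces both the Davis--Okun inequality and the
analysis of the three paths. What remains is to color the edges of two
$4$-cycles.

Milizia also asked whether $\|M(T_{12})\|>0$~\cite[Question~1.7]{Milizia}.
Lai and Wan answered this by a criterion for the boundedness of the Euler
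class~\cite[Theorem~1.4]{LaiWan}. We prove their criterion in the
following form. Their statement is the case of flag $3$-spheres, without
the explicit inequality.

\begin{theorem}\label{thm:criterion}
Let $K$ be a triangulation of $S^{n-1}$, $n\ge2$, with vertices
$1,\ldots,m$. Assume that $\RR^m$ carries a nondegenerate symmetric form
$B$ of inertia $(n,m-n)$ with
\begin{equation}\label{eq:hypotheses}
B_{ii}=1,\qquad B_{ij}\le0\quad(i\ne j),\qquad
B_{ij}=0\quad(ij\text{ an edge of }K).
\end{equation}
Then
\begin{equation}\label{eq:main}
|\chi(M(K))|\le(n+1)^{n+1}\,\|M(K)\|,
\end{equation}
and the real tangent Euler class $e(\tau M(K))$ is bounded. In particular,
$\chi(M(K))\ne0$ implies $\|M(K)\|>0$.
\end{theorem}

Lai and Wan use the reflections defined by $B$ to build a flat bundle
with a positive subbundle $\xi^+$. They identify $\xi^+$ with the tangent
microbundle through an equivariant map on the universal cover. They then
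realize $e(\xi^+)$ on the classifying space of $\operatorname{SO}_0(B)$
and invoke the boundedness theorem of Chatterji, de~Cornulier, Mislin, and
Pittet~\cite{CCMP}.

We use their bundle, and their inequality~\eqref{eq:secant} below, but we
only count zeros of sections. The first section is a cubical version of
Hopf's vector field. It vanishes at the centers of the cubes and shows
that the Euler number of $\xi^+$ is $\chi(M(K))$. The second is defined
over an arbitrary fundamental cycle by a polynomial formula, and
B\'ezout's inequality bounds its zeros on each simplex. Interpolating a
section from the vertices is Sullivan's method for flat vector
bundles~\cite{Sullivan}, and bounding characteristic classes by algebraic
complexity is an idea of Gromov~\cite[Section~1.3]{Gromov82} and
Bucher-Karlsson~\cite{Bucher}. The additional ingredient here is the
product formula~\eqref{eq:product}, which makes Sullivan's method apply to
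$\xi^+$ although this bundle need not be flat.

For $T_{12}$ we take the form found by Lai and Wan. A symmetry of order
nine allows us to read off its eigenvalues by hand. We recover
\cite[Corollary~1.5]{LaiWan} with a numerical bound.

\begin{corollary}\label{cor:positive}
For either orientation of $M(T_{12})$, the real tangent Euler class is
bounded and evaluates to $256$ on the fundamental class. Moreover,
\[
\|M(T_{12})\|\ge\frac{256}{3125}>0.
\]
\end{corollary}

Section~\ref{sec:preliminaries} lists the definitions and the classical
facts that we use. Theorem~\ref{thm:uniqueness} is proved in
Section~\ref{sec:classification}, Theorem~\ref{thm:criterion} in
Section~\ref{sec:criterion}, and Corollary~\ref{cor:positive} in
Section~\ref{sec:form}. No result of~\cite{LaiWan} is assumed.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Flag spheres and links}
A simplicial complex $T$ is \emph{flag} if every clique of its graph is a
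simplex; it is then determined by its graph. We write $T[A]$ for the full
subcomplex on a vertex set $A$. The following facts about a flag
triangulation of $S^d$, $1\le d\le3$, are standard and are used without
further mention.

The link of a simplex is the full subcomplex on the common neighbors of
its vertices, and it is a flag sphere. Thus the link of a $(d-1)$-simplex
is a pair of nonadjacent vertices, and the link of a $(d-2)$-simplex is an
induced cycle of length at least four. Any two $d$-simplices are joined by
a chain of $d$-simplices in which consecutive ones share a $(d-1)$-face.
Hence no proper subcomplex is a $d$-sphere. For $d=2$, every vertex has
degree at least four, and a sphere with $k$ vertices has $3k-6$ edges.

\subsection{The sphere \texorpdfstring{$T_{12}$}{T12}}
It is convenient to describe $T_{12}$ by its nonedges.

\begin{definition}\label{def:T12}
Let $H$ be the graph with vertices $\alpha_i$ ($i\in\ZZ/9$) and $\beta_j$
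($j\in\ZZ/3$), and with the $21$ edges
\[
\alpha_i\alpha_{i+1},\qquad \beta_j\beta_{j+1},\qquad
\alpha_i\beta_j\quad(i\equiv j\bmod 3).
\]
Then $T_{12}$ is the flag complex whose graph is the complement of $H$.
\end{definition}

In the numbering of \cite[Figure~12]{Milizia} and \cite[Table~1]{LaiWan},
\[
(\alpha_0,\ldots,\alpha_8)=(0,5,1,3,8,4,6,2,7),\qquad
(\beta_0,\beta_1,\beta_2)=(10,9,11).
\]
This complex triangulates $S^3$~\cite[Theorem~3.5]{Venturello}. The sets
$\{\alpha_0,\alpha_1,\alpha_3,\alpha_4\}$ and
$\{\alpha_8,\alpha_0,\alpha_4,\beta_1\}$ span squares, and a symmetry
$i\mapsto\pm i+k$ of the indices moves any edge into one of them. So every
edge of $T_{12}$ lies in a square.

\subsection{Davis manifolds}
Let $K$ triangulate $S^{n-1}$ and have vertices $1,\ldots,m$. For
$x\in[-1,1]^m$ put $I(x)=\{i:|x_i|<1\}$. The \emph{Davis manifold} of
$K$~\cite[Section~1.2]{Davis} is the cubical complex
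\[
M(K)=\{x\in[-1,1]^m:I(x)\in K\}.
\]
It is connected, because it contains every edge of the cube. For
$\eps\in\{\pm1\}^m$ define
\begin{equation}\label{eq:charts}
U_\eps=\{x\in M(K):\eps_ix_i>-1\text{ for all }i\},\qquad
\phi_\eps(x)=\sum_i(1-\eps_ix_i)e_i,
\end{equation}
where $(e_i)$ is the standard basis of $\RR^m$. The open sets $U_\eps$
cover $M(K)$. The support of $\phi_\eps(x)$ is $I(x)$, so $\phi_\eps$ is a
homeomorphism onto the open subset $\CC\cap[0,2)^m$ of the cone
\[
\CC=\{y\in[0,\infty)^m:\supp y\in K\}\cong\RR^n.
\]
Thus $M(K)$ is a closed topological $n$-manifold. An orientation is
described in Section~\ref{subsec:cubical}.

\subsection{Simplicial volume and Euler classes}
Let $M$ be a closed connected oriented topological $n$-manifold. Then
$\|M\|$ is the infimum of $\|z\|_1=\sum|a_\sigma|$ over the real singular
cycles $z=\sum a_\sigma\sigma$ representing $[M]$. A real cohomology class
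is \emph{bounded} if some cocycle representing it is a bounded function on
singular simplices. The only property of the Euler class of the tangent
microbundle that we need is
\begin{equation}\label{eq:tangent}
\langle e(\tau M),[M]\rangle=\chi(M);
\end{equation}
see~\cite{Samelson}. It is not used in the proof of~\eqref{eq:main}.

Let $s$ be a continuous section, with finitely many zeros, of an oriented
vector bundle $\zeta$ of rank $n$. The \emph{index} of a zero is the local
degree of $s$ in an oriented trivialization. Pulling back the Thom class
by $s$ gives the two usual descriptions of the Euler
class~\cite[Sections~9 and~12]{MilnorStasheff}.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} If the base is $M$, then $\langle e(\zeta),[M]\rangle$ is
the sum of the indices.
\item\label{E2} If the base is a finite $n$-dimensional $\Delta$-complex
and $s$ has no zero on the $(n-1)$-skeleton, then $e(\zeta)$ is
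represented by the cochain whose value on an $n$-simplex is the sum of the
indices of the zeros in it.
\end{enumerate}

We also use Alexander duality and invariance of
domain~\cite{Hatcher}, and the following two facts.
\begin{enumerate}
\item[(S)] \emph{Sard's theorem with
parameters}~\cite[Chapter~2, Section~3]{GP}. If a smooth map
$G:N\times\RR^k\to\RR^n$ is a submersion, then $0$ is a regular value of
$G(\cdot,w)$ for almost every $w\in\RR^k$.
\item[(B)] \emph{B\'ezout's inequality}~\cite[Section~11.5]{BCR}. A
polynomial map $\RR^n\to\RR^n$ of degree at most $d$ has at most $d^n$
zeros at which its derivative is invertible.
\end{enumerate}

\section{The classification on twelve vertices}\label{sec:classification}

Let $T$ be a flag $3$-sphere on twelve vertices, all of whose edges lie in
squares. For a vertex $v$, let $A(v)$ be the set of vertices distinct from
$v$ and not adjacent to it.

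\subsection{Triangles among the nonneighbors}
The first lemma is stated in~\cite[Lemma~3.6]{ChudnovskyNevo}; see
also~\cite[Section~4]{AOS}. We include the usual argument by an innermost
disk.

\begin{lemma}\label{lem:octahedron}
A flag $2$-sphere $L$ all of whose edges lie in squares has six vertices.
\end{lemma}

\begin{proof}
Among the closed disks bounded by squares choose a minimal one $D$, with
boundary $abcd$. As the boundary has no diagonal, $D$ is full and has an
interior vertex $z$. No two interior vertices are adjacent, since a square
through such an edge would lie in $D$ and bound a smaller disk. So the
link of $z$ is $abcd$, and $D$ is the star of $z$. Squares through $za$
and $zb$ give paths $a-w-c$ and $b-w'-d$ with $w,w'\notin D$. These paths
must meet in the complementary disk, so $w=w'$. Thus $L$ contains the
suspension of $abcd$ with poles $z,w$, and equals it.
\end{proof}

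The last paragraph of the next proof establishes the observation on leaves
from~\cite[Lemma~3.3]{LaiWan}.

\begin{lemma}\label{lem:triangle}
For every vertex $v$, the complex $T[A(v)]$ contains a triangle.
\end{lemma}

\begin{proof}
Put $A=A(v)$ and $L=\lk(v)$. The closed star of $v$ is full and
contractible, and its complement deformation retracts onto $T[A]$. By
Alexander duality, $T[A]$ is nonempty and acyclic. If it has no triangle,
it is therefore a tree.

Suppose that the tree is a single vertex $a$. Then $\lk(a)\subseteq L$, so
$\lk(a)=L$. A square through an edge of $L$ avoids $v$ and $a$, as these
are adjacent to both ends of the edge. Since $L$ has ten vertices, this
contradicts Lemma~\ref{lem:octahedron}.

Otherwise the tree has a leaf $a$, with neighbor $b\in A$, and all other
neighbors of $a$ lie in $L$. Take a square $a-b-y-x-a$. Then $x\in L$ and
$x$ is not adjacent to $b$. So the cycle $\lk(ax)$ is contained in the
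cycle $\lk(vx)$, and the two coincide. Hence $\lk(x)$ contains the
suspension of this cycle with poles $a,v$, and equals it. The vertex
$y\in\lk(x)$ is neither equal nor adjacent to $a$, so $y=v$. But $y$ is
adjacent to $b$, and $v$ is not.
\end{proof}

\begin{proposition}\label{prop:degree}
The maximum degree of $T$ is eight, and $A(v)$ spans a triangle for every
vertex $v$ of degree eight.
\end{proposition}

\begin{proof}
Since $\deg v=11-|A(v)|$, Lemma~\ref{lem:triangle} gives everything except
the existence of a vertex of degree eight. Take any $v$. Some tetrahedron
has exactly three vertices in $A(v)$. Otherwise each tetrahedron with a
triangle in $T[A(v)]$ would lie in $T[A(v)]$, and by passing across
triangles we would find that all tetrahedra do. The fourth vertex of such
a tetrahedron lies in $\lk(v)$. It is adjacent to $v$, to three vertices
of $A(v)$, and to at least four vertices of $\lk(v)$.
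\end{proof}

\subsection{Reconstruction of the graph}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
We have seen that all edges of $T_{12}$ lie in squares, so it remains to
show that $T\cong T_{12}$. Fix $v$ of degree eight, and write $L=\lk(v)$
and $A(v)=\{a,b,c\}$. For a vertex $z$ of $L$, let $S_z$ be the set of its
neighbors in $A(v)$. The link of the triangle $abc$ consists of two
nonadjacent vertices $p,q$ of $L$. Thus $S_p=S_q=\{a,b,c\}$, and
$|S_z|\le2$ for all other $z$.

\smallskip\noindent\emph{Step 1: two $4$-cycles.}
We have $\deg p=4+\deg_Lp\ge8$, and likewise for $q$. By
Proposition~\ref{prop:degree}, the sets $A(q)=\{p,r,x\}$ and
$A(p)=\{q,s,y\}$ span triangles, which lie in $L$. They are disjoint,
because $s,y$ are adjacent to $q$. The two remaining vertices $t,u$ of $L$
are adjacent to both $p$ and $q$. So $\lk_L(p)$ is a $4$-cycle on
$t,u,r,x$ containing $rx$, and $\lk_L(q)$ is a $4$-cycle on $t,u,s,y$
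containing $sy$. We choose the names so that these induced cycles are
\begin{equation}\label{eq:cycles}
\lk_L(p):\ t-u-x-r-t,\qquad \lk_L(q):\ t-u-s-y-t.
\end{equation}
This decides the adjacency of all pairs in $L$ except $rs,ry,xs,xy$, and
accounts for $15$ of the $18$ edges of $L$. Hence exactly one of these
four pairs is a nonedge. The description so far is invariant under the
relabelings
\begin{equation}\label{eq:symmetries}
(t\,u)(r\,x)(s\,y)\qquad\text{and}\qquad(p\,q)(r\,y)(x\,s).
\end{equation}

\smallskip\noindent\emph{Step 2: colors.}
The link in $T$ of a triangle of $L$ consists of $v$ and exactly one
vertex of $A(v)$. Consequently $S_z\cap S_w\ne\varnothing$ for each edge
$zw$ of $L$. If $zw$ is an edge of a cycle in~\eqref{eq:cycles}, then
$S_z\cap S_w$ has exactly one element, which we call the \emph{color} of
$zw$. Each of the two cycles uses all three colors. For instance,
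$\lk(pa)$ is a cycle of length at least four through the edge $bc$, and
any of its edges disjoint from $bc$ is an edge of $\lk_L(p)$ of color $a$.

Let $c$ be the color of $tu$. We claim that none of $tr,ty,ux,us$ has
color $c$. By~\eqref{eq:symmetries} it suffices to treat $tr$. If $tr$ has
color $c$, we may assume that $ux$ has color $a$ and $xr$ has color $b$.
Then
\[
S_u=\{a,c\},\qquad S_x=\{a,b\},\qquad S_r=\{b,c\},\qquad S_t=\{c\}.
\]
So $ty$ has color $c$. Since $b\notin S_u$, the edge $us$ has color $a$
and $sy$ has color $b$, whence $S_s=\{a,b\}$ and $S_y=\{b,c\}$. A square
$a-b-z-w-a$ must now have $w=u$ and $z\in\{r,y\}$. But $ur$ and $uy$ are
nonedges by~\eqref{eq:cycles}. This proves the claim.

\smallskip\noindent\emph{Step 3: the remaining pairs.}
By the claim, $S_t$ and $S_u$ have two elements each, and they share only
$c$. We may assume that $S_t=\{b,c\}$ and $S_u=\{a,c\}$. Then $tr,ty$ have
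color $b$ and $ux,us$ have color $a$, so
\[
\{b\}\subseteq S_r,S_y\subseteq\{a,b\},\qquad
\{a\}\subseteq S_x,S_s\subseteq\{a,b\}.
\]
Call $z$ \emph{double} if $S_z=\{a,b\}$. Each of the edges $rx,sy$ has a
color, and hence a double endpoint. The vertex $a$ already has the seven
neighbors $b,c,p,q,u,x,s$, so $r,y$ are not both double. The same count at
$b$ shows that $x,s$ are not both double. The double vertices are
therefore either $r,s$ or $x,y$, and by the second relabeling
in~\eqref{eq:symmetries} we may assume that they are $r,s$. Then
$S_x=\{a\}$ and $S_y=\{b\}$ are disjoint, so $xy$ is the nonedge left open
in Step~1.

All pairs are now decided. The nonedges of $T$ form the graph $H$ of
Definition~\ref{def:T12}, with
\[
(\alpha_0,\ldots,\alpha_8)=(v,a,t,s,p,q,r,u,b),\qquad
(\beta_0,\beta_1,\beta_2)=(c,y,x).\qedhere
\]
\end{proof}

\section{The reflection criterion by counting zeros}\label{sec:criterion}

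Let $V=\RR^m$ carry a nondegenerate symmetric form $B$ of inertia
$(n,m-n)$, where $n\ge2$. The conditions~\eqref{eq:hypotheses} are not
needed until Section~\ref{subsec:cubical}.

\subsection{Positive planes and projections}
A \emph{positive plane} is an $n$-dimensional subspace $P\subseteq V$ on
which $B$ is positive definite. Let $\pi_P$ be the $B$-orthogonal
projection onto $P$, and put
\[
E_P(u)=(1-u)\id+u\,\pi_P\qquad(0\le u\le1).
\]
This operator fixes $P$ and multiplies the negative definite subspace
$P^\perp$ by $1-u$. Hence
\begin{equation}\label{eq:expanding}
B\bigl(E_P(u)y,E_P(u)y\bigr)\ge B(y,y)\qquad(y\in V).
\end{equation}
In particular, $E_P(u)$ is a deformation retraction of
$V_+=\{y:B(y,y)>0\}$ onto $P\setminus\{0\}$. Fix a generator of
$H_{n-1}(V_+;\ZZ)\cong\ZZ$. It orients all positive planes at once, and
$\pi_P:P'\to P$ is an orientation-preserving isomorphism for any two of
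them.

By a \emph{flat bundle} we mean a vector bundle $\xi$ with fiber $V$ whose
transition functions are locally constant and preserve $B$. Over a compact
manifold it has a \emph{positive subbundle} $\xi^+$, that is, a subbundle
whose fibers are positive planes. Indeed, choose a Euclidean metric on
$\xi$, represent $B$ by a self-adjoint operator, and take the sum of its
positive eigenspaces.

\subsection{A polynomial section over a fundamental cycle}

\begin{proposition}\label{prop:bound}
Let $\xi^+$ be an oriented positive subbundle of a flat bundle $\xi$ over
a closed connected oriented $n$-manifold $M$. Then
\[
|\langle e(\xi^+),[M]\rangle|\le(n+1)^{n+1}\|M\|.
\]
\end{proposition}

\begin{proof}
Let $z=\sum a_\sigma\sigma$ be a real fundamental cycle. We first realize
it on a complex whose simplices have distinct vertices. Let $Z$ be the
finite $\Delta$-complex whose $k$-simplices are the pairs $(\rho,\kappa)$,
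where $\rho$ is a $k$-dimensional face of a singular simplex of $z$, and
$\kappa$ labels the vertices of $\Delta^k$ by distinct elements of
$\{0,\ldots,n\}$. Faces are obtained by restricting both $\rho$ and
$\kappa$. The maps $\rho$ define a map $f:Z\to M$. A labeling of a facet
of $\Delta^n$ has exactly one extension to $\Delta^n$, so
\[
z'=\frac1{(n+1)!}\sum_{\sigma,\kappa}a_\sigma\,(\sigma,\kappa)
\]
is a cycle. It satisfies $f_*z'=z$ and $\|z'\|_1=\|z\|_1$.

At each vertex of $Z$ choose a positive plane and a vector in the fiber of
$f^*\xi$. The flat structure identifies all fibers over the domain
$\Delta^k$ of a simplex, so we may regard the data at its vertices as
planes $P_0,\ldots,P_k$ and vectors $w_0,\ldots,w_k$ in $V$. At the point
with barycentric coordinates $t_j$, put $u_j=t_j/\max_it_i$ and
\begin{equation}\label{eq:product}
E=E_{P_0}(u_0)E_{P_1}(u_1)\cdots E_{P_k}(u_k),\qquad
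w=u_0w_0+\cdots+u_kw_k.
\end{equation}
When $t_j=0$, the $j$th factor is the identity and the $j$th summand
vanishes. The formulas therefore agree on faces, and define a continuous
endomorphism $E$ and a continuous section $w$ of $f^*\xi$.

By~\eqref{eq:expanding}, $E$ maps each positive plane isomorphically onto
a positive plane. Its rank is at most $n$, because some $u_j$ equals $1$
and the corresponding factor is $\pi_{P_j}$. Thus $\im E$ is a positive
subbundle and $E:f^*\xi^+\to\im E$ is an isomorphism, which we use to
orient $\im E$. We count the zeros of the section $Ew$ of $\im E$.

The coordinates $u_j$ identify $\Delta^n$ with the union of the $n+1$
facets $Q_j=\{u_j=1\}$ of $[0,1]^{n+1}$. As $\pi_{P_0}$ maps $\im E$
isomorphically onto $P_0$, the zeros on $Q_j$ are the solutions of
\begin{equation}\label{eq:zeros}
\pi_{P_0}Ew=0\quad\text{in }P_0\cong\RR^n.
\end{equation}
The left-hand side is a polynomial of degree at most $n+1$ in the $n$
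coordinates of $Q_j$. The vectors $w_0,\ldots,w_n$ can be varied
independently, and the derivative with respect to $w_j$ is the surjection
$\pi_{P_0}E$. Apply (S) to each open face of each $Q_j$, in each of the
finitely many $n$-simplices. For almost every choice of the vectors,
\eqref{eq:zeros} has no solution on a face of dimension less than $n$, and
all its other solutions are nondegenerate.

For such a choice, $Ew$ has no zero on the $(n-1)$-skeleton of $Z$.
By~(B), each $n$-simplex contains at most $(n+1)\cdot(n+1)^n$ zeros, all
of index $\pm1$. By~\ref{E2},
\[
|\langle e(\xi^+),[M]\rangle|=|\langle e(\im E),[z']\rangle|
\le(n+1)^{n+1}\|z\|_1 .
\]
Now take the infimum over $z$.
\end{proof}

\subsection{A cubical section over the Davis manifold}
\label{subsec:cubical}
We shall compute indices inside $V_+$. Let $F$ be a continuous $V$-valued
map defined near a point $c$ of an oriented $n$-manifold, with $F(c)=0$
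and $F(x)\in V_+$ for $x\ne c$. Write $\deg_cF$ for the degree of $F$ as a
map from a small sphere around $c$ to $V_+$. For any continuous family of
positive planes $P(x)$,
\begin{equation}\label{eq:index}
\text{the section }x\mapsto\pi_{P(x)}F(x)
\text{ has index }\deg_cF\text{ at }c.
\end{equation}
Indeed, $\pi_{P(c)}$ is an oriented trivialization of the family, and
by~\eqref{eq:expanding} the maps $F(x)$ and $\pi_{P(c)}\pi_{P(x)}F(x)$ are
homotopic in $V_+$ away from $c$.

\begin{proposition}\label{prop:euler}
Under the hypotheses of Theorem~\ref{thm:criterion}, there are an
orientation of $M=M(K)$ and a flat bundle over $M$ with an oriented
positive subbundle $\xi^+$ such that
$\langle e(\xi^+),[M]\rangle=\chi(M)$.
\end{proposition}

\begin{proof}
\emph{The bundle.} Let $r_i(y)=y-2B(y,e_i)e_i$; this reflection preserves
$B$. For a simplex $J\in K$, the vectors $e_i$, $i\in J$, are
$B$-orthonormal. So the reflections $r_i$, $i\in J$, commute, and for
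$D\subseteq J$ the product $r_D=\prod_{i\in D}r_i$ acts on the coordinate
subspace $\RR^J$ by changing the signs of the coordinates in $D$. If $J$
is maximal, then $\RR^J$ is a positive plane. Hence $r_D$ acts on
$H_{n-1}(V_+;\ZZ)$ by $(-1)^{|D|}$.

Recall the charts~\eqref{eq:charts}. If $x\in U_\eps\cap U_\eta$, then
$D=\{i:\eps_i\ne\eta_i\}$ is contained in the simplex $I(x)$. Glue
$U_\eps\times V$ to $U_\eta\times V$ by $r_D$. The cocycle condition holds
at $x$ because the $r_i$, $i\in I(x)$, are commuting involutions. We
obtain a flat bundle $\xi$, and choose a positive subbundle $\xi^+$. Since
$\phi_\eps(x)\in\RR^{I(x)}$, we also have
\begin{equation}\label{eq:transition}
\phi_\eta=r_D\phi_\eps+2\sum_{i\in D}e_i
\qquad\text{on }U_\eps\cap U_\eta .
\end{equation}

\smallskip\noindent\emph{The orientations.}
For $y,y'\in\CC$, the conditions~\eqref{eq:hypotheses} give
$B(y,y)=y\cdot y$ and $B(y,y')\le y\cdot y'$, where the dot is the
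Euclidean product. As in~\cite[Lemma~4.3]{LaiWan}, it follows that
\begin{equation}\label{eq:secant}
B(y-y',y-y')\ge(y-y')\cdot(y-y')\qquad(y,y'\in\CC).
\end{equation}
So, for a positive plane $P$, the map $\pi_P\phi_\eps:U_\eps\to P$ is
injective, and it is an open embedding by invariance of domain. Put
$\sgn\eps=\prod_i\eps_i$, and orient $U_\eps$ so that this embedding has
local degree $\sgn\eps$. By~\eqref{eq:index}, this means that
\begin{equation}\label{eq:orientation}
\deg_c\bigl(\phi_\eps-\phi_\eps(c)\bigr)=\sgn\eps\qquad(c\in U_\eps).
\end{equation}
In the trivialization over $U_\eps$, orient $\xi^+$ by $\sgn\eps$ times
the fixed orientation of positive planes. Both choices agree on overlaps,
by~\eqref{eq:transition} and the equality $\sgn\eta=(-1)^{|D|}\sgn\eps$.

\smallskip\noindent\emph{The section.}
Let $h:[-1,1]\to\RR$ be the odd function with $h(t)=\min\{t,1-t\}$ for
$t\ge0$, and put
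\[
X_\eps(x)=\sum_ih(\eps_ix_i)\,e_i\in\RR^{I(x)}\qquad(x\in U_\eps).
\]
Since $h$ is odd, $X_\eta=r_DX_\eps$ on overlaps, so these maps define a
section $X$ of $\xi$. Its nonzero values lie in $V_+$, because $B$ is
positive definite on $\RR^{I(x)}$. Hence its $B$-orthogonal projection
$X^+$ to $\xi^+$ vanishes exactly where $X$ does. This happens when all
$x_i\in\{-1,0,1\}$, that is, at the centers of the cubes of $M$.

Let $c\in U_\eps$ be such a center; its cube has dimension $|I(c)|$. For
$x$ near $c$ we have $I(c)\subseteq I(x)$. If $i\notin I(c)$, the $i$th
coordinates of $X_\eps(x)$ and $\phi_\eps(x)-\phi_\eps(c)$ both equal
$1-\eps_ix_i$. If $i\in I(c)$, they equal $\eps_ix_i$ and $-\eps_ix_i$,
respectively. Thus
\[
X_\eps=r_{I(c)}\bigl(\phi_\eps-\phi_\eps(c)\bigr)\quad\text{near }c.
\]
By~\eqref{eq:index} and~\eqref{eq:orientation}, the index of $X^+$ at $c$
is $\sgn\eps\cdot\deg_cX_\eps=(-1)^{|I(c)|}$. The sum of these numbers
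over all cubes is $\chi(M)$, and \ref{E1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Propositions~\ref{prop:bound} and~\ref{prop:euler} give~\eqref{eq:main}.
Put $M=M(K)$. Every real singular $n$-cycle $z$ represents a multiple
$\lambda[M]$, so by~\eqref{eq:tangent} and~\eqref{eq:main},
\[
|\langle e(\tau M),[z]\rangle|=|\lambda|\,|\chi(M)|
\le(n+1)^{n+1}\|z\|_1 .
\]
By the Hahn--Banach theorem, the functional
$z\mapsto\langle e(\tau M),[z]\rangle$ extends to a bounded cochain. This
cochain vanishes on boundaries and agrees with $e(\tau M)$ on cycles, so
it is a cocycle representing $e(\tau M)$.
\end{proof}

\section{The eigenvalues of the form for \texorpdfstring{$T_{12}$}{T12}}
\label{sec:form}

Let $N$ be the adjacency matrix of the graph $H$ of nonedges of $T_{12}$.
The form of Lai and Wan has the matrix $B=\id-4N$, which
satisfies~\eqref{eq:hypotheses}.

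\begin{proposition}\label{prop:inertia}
The matrix $B$ has four positive and eight negative eigenvalues.
\end{proposition}

\begin{proof}
Regard the vertices of $H$ as a basis of $\mathbb C^{12}$. For
$\omega^9=1$ put $a_\omega=\sum_i\omega^i\alpha_i$ and
$\lambda=\omega+\omega^{-1}$. If $\omega^3=1$, put also
$b_\omega=\sum_j\omega^j\beta_j$. These twelve vectors form a basis. If
$\omega^3\ne1$, then $Na_\omega=\lambda a_\omega$. If $\omega^3=1$, then
\[
Na_\omega=\lambda a_\omega+3b_\omega,\qquad
Nb_\omega=a_\omega+\lambda b_\omega,
\]
which gives the eigenvalues $\lambda\pm\sqrt3$. So $N$ has the simple
eigenvalues $2\pm\sqrt3$ and the double eigenvalues
\[
2\cos\tfrac{2\pi}9,\qquad 2\cos\tfrac{4\pi}9,\qquad -1+\sqrt3,\qquad
2\cos\tfrac{8\pi}9,\qquad -1-\sqrt3 .
\]
The last two are negative, and give four positive eigenvalues of $B$. All
the others exceed $\frac14$, since $\sqrt3<\frac74$ and
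$2\cos\frac{4\pi}9=2\sin\frac\pi{18}>\frac23\sin\frac\pi6=\frac13$. They
give eight negative eigenvalues of $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
Let $f_k$ be the number of $k$-simplices of $T_{12}$, with $f_{-1}=1$.
Then $f_0=12$ and $f_1=\binom{12}2-21=45$. The relations $f_2=2f_3$ and
$f_0-f_1+f_2-f_3=0$ give $f_2=66$ and $f_3=33$. Since $M(T_{12})$ has
$2^{12-k}f_{k-1}$ cubes of dimension $k$,
\[
\chi(M(T_{12}))=2^8\,(16-8\cdot12+4\cdot45-2\cdot66+33)=256.
\]
By Proposition~\ref{prop:inertia}, Theorem~\ref{thm:criterion} applies
with $n=4$. The tangent Euler class is therefore bounded, its value on the
fundamental class is $256$ by~\eqref{eq:tangent}, and
$256\le5^5\,\|M(T_{12})\|$.
\end{proof}

\end{document}
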